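\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\smod}{\underline{\operatorname{mod}}\,}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\op}{{\operatorname{op}\nolimits}}
\newcommand{\id}{\operatorname{id}\nolimits}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\B}{{\mathcal B}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[lem]{Example}

\begin{document}

\title[Syzygies and Hochschild cohomology modulo nilpotence]
{Syzygies and the Hochschild cohomology ring modulo nilpotence}
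\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Snashall and Solberg proved that the Hochschild cohomology ring
of a finite dimensional monomial algebra, taken modulo nilpotence, is
commutative, finitely generated and of Krull dimension at most one. We
give a short proof which uses no combinatorics of overlapping
relations. It applies to every finite dimensional algebra whose
semisimple quotient is separable and of finite syzygy type, and so also
to all algebras of finite representation type over a perfect field.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is a field, $\Lambda$ is a finite dimensional
$K$-algebra, and $\rrad$ is its radical. Put
$\Lambda^e=\Lambda^\op\otimes_K\Lambda$, and let $\N$ be the ideal of
$\HH^*(\Lambda)=\Ext^*_{\Lambda^e}(\Lambda,\Lambda)$ generated by the
homogeneous nilpotent elements. Snashall and Solberg \cite{SS}
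conjectured that $\HH^*(\Lambda)/\N$ is finitely generated over $K$.
Green, Snashall and Solberg \cite{GSS2} confirmed this, and bounded the
Krull dimension by one, when $\Lambda$ is monomial, that is, when
$\Lambda=K\mathcal{Q}/I$ for a quiver $\mathcal{Q}$ and an ideal $I$
generated by paths of length at least two. The purpose of this paper is
to give a short proof of their theorem.

The conjecture also holds for selfinjective algebras of finite
representation type over an algebraically closed field \cite{GSS1}, and
further cases are listed in \cite{Sn}. It is false in general
\cite{Xu,Sn}, even for symmetric algebras \cite{WZ}. The proof in
\cite{GSS2}, the only one we know of for monomial algebras, starts from
the basis of the Ext algebra of $\Lambda/\rrad$ given by overlaps of
relations \cite{GHZ,GZ}. It classifies the non-nilpotent elements of the
graded centre of that algebra, and lifts their powers to Hochschild
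cocycles on Bardzell's resolution \cite{Ba}. We need none of these
steps. Apart from separability of $\Lambda/\rrad$, the only property of
a monomial algebra that we use is that the syzygies of its simple
modules involve finitely many indecomposable modules.

Here is the plan. A class $\eta\in\HH^n(\Lambda)$ gives a morphism
$\eta_X\colon\Omega^nX\to X$ in the stable category for each module $X$.
The key observation is that $\eta_X$ is invertible as soon as it has a
right inverse. For indecomposable non-projective $X$, it follows that
the classes with $\eta_X$ not invertible span a prime ideal $\p_X$, and
that $\HH^*(\Lambda)/\p_X$ has homogeneous components of bounded
dimension. It also follows that a class of positive degree is nilpotent
if it lies in $\p_X$ for each of the finitely many $X$ above. Thus
$\HH^*(\Lambda)/\N$ embeds in a finite product of noetherian quotients
of Krull dimension at most one, and the theorem results.

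Several ingredients are due to others. The key observation is a signed
and dual form of a fact about well-pointed endofunctors, for which see
Kelly \cite[Section 5]{Ke}. The idea that a non-nilpotent class forces
an isomorphism between syzygies appears for selfinjective algebras in
\cite{GSS1} and \cite[Proposition 4.1]{GSSZ}, and the latter is the
closest precedent for our Proposition \ref{prop:detect}. In that setting
the syzygies of an indecomposable module stay indecomposable, whereas
over a monomial algebra the number of their summands can grow
exponentially. Lemma \ref{lem:nil} is essentially
\cite[Proposition 4.4]{SS}, and Lemma \ref{lem:monomial} is a special
case of a theorem of Zimmermann Huisgen \cite{ZH}. We include proofs of
both. Beyond textbook facts, we quote only the sign rules in
Theorem \ref{thm:signs}, which hold for every algebra over a field.

Section 1 sets up the action of Hochschild cohomology on the stable
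category and computes syzygies over a monomial algebra. The ideals
$\p_X$ are constructed in section 2, and section 3 shows that they
detect nilpotence. Section 4 contains the main theorem and closes with
two examples.

\section{Preliminaries}

Modules are finite dimensional right $\Lambda$-modules. Morphisms are
composed from right to left, and Yoneda products are written in the same
order. We abbreviate
\[H=\HH^*(\Lambda),\qquad S=\Lambda/\rrad .\]
The algebra $S$ is \emph{separable} if $S^\op\otimes_KS$ is semisimple.
This always holds when $K$ is perfect.

For each module $M$, the functor $M\otimes_\Lambda-$ induces a
homomorphism of graded $K$-algebras
$\varphi_M\colon H\to\Ext^*_\Lambda(M,M)$. We recall two standard sign
rules.

\begin{thm}[{\cite{Ge}, \cite[Theorem 1.1]{SS}}]\label{thm:signs}
Let $\eta\in H^n$.
\begin{enumerate}
\item If $\theta\in H^m$, then $\eta\theta=(-1)^{mn}\theta\eta$.
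\item If $\xi\in\Ext^m_\Lambda(M,N)$, then
$\varphi_N(\eta)\,\xi=(-1)^{mn}\,\xi\,\varphi_M(\eta)$.
\end{enumerate}
\end{thm}

By (1), either $K$ has characteristic two and $H$ is commutative, or all
homogeneous elements of odd degree lie in $\N$. In both cases $H/\N$ is
commutative.

Let $\smod\Lambda$ be the stable category, in which homomorphisms are
taken modulo those factoring through a projective module. Taking the
kernel of a projective cover defines a $K$-linear endofunctor $\Omega$
of $\smod\Lambda$. An element $\xi\in\Ext^m_\Lambda(M,N)$ is represented
by a homomorphism $\Omega^mM\to N$, whose class $\underline{\xi}$ in
$\smod\Lambda$ depends only on $\xi$. For $\zeta\in\Ext^n_\Lambda(N,L)$,
the usual description of the Yoneda product by liftings gives
\begin{equation}\label{eq:yoneda}
\underline{\zeta\xi}=\underline{\zeta}\circ\Omega^n(\underline{\xi}).
\end{equation}
For $\eta\in H^n$ we now put
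\[\eta_M=\underline{\varphi_M(\eta)}\colon\Omega^nM\to M .\]
This morphism depends linearly on $\eta$, and it is the identity when
$\eta=1$. All statements about $\eta_M$, including its invertibility,
refer to $\smod\Lambda$.

\begin{lem}\label{lem:action}
Let $\eta\in H^n$ and let $M$ be a module.
\begin{enumerate}
\item[(a)] $(\eta\theta)_M=\eta_M\circ\Omega^n(\theta_M)$ for all
homogeneous $\theta\in H$.
\item[(b)] $\eta_N\circ\Omega^n(f)=f\circ\eta_M$ for all
$f\colon M\to N$ in $\smod\Lambda$.
\item[(c)] $\eta_{\Omega^mM}=(-1)^{mn}\Omega^m(\eta_M)$ for all
$m\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:yoneda}, since $\varphi_M$ is
multiplicative. Applying \eqref{eq:yoneda} to both sides of Theorem
\ref{thm:signs}(2) gives
\[\eta_N\circ\Omega^n(\underline{\xi})
=(-1)^{mn}\,\underline{\xi}\circ\Omega^m(\eta_M).\]
For (b), take $m=0$. For (c), take $N=\Omega^mM$ and let $\xi$ be
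represented by the identity of $\Omega^mM$.
\end{proof}

Nilpotence can be tested on the module $S$.

\begin{lem}\label{lem:nil}
Suppose that $S$ is separable. If $\eta\in H^n$ with $n\geq1$ and
$\eta_S=0$, then $\eta$ is nilpotent.
\end{lem}

\begin{proof}
Since $\eta_S=0$, we have $\varphi_S(\eta)=\pi\xi$ for some projective
module $P$, some $\pi\colon P\to S$ and some
$\xi\in\Ext^n_\Lambda(S,P)$. Now $\varphi_S(\eta)\pi$ lies in
$\Ext^n_\Lambda(P,S)=0$, so $\varphi_S(\eta^2)=0$.

Adjunction identifies $\Ext^*_\Lambda(S,S)$ with
$\Ext^*_{\Lambda^e}(\Lambda,\Hom_K(S,S))$. It identifies $\varphi_S$
with the map induced by the bimodule homomorphisms
\[\Lambda\longrightarrow S\longrightarrow\Hom_K(S,S),\]
where the second sends an element to right multiplication by it. This
second map is a monomorphism of $S^\op\otimes_KS$-modules, so it splits.
Hence $\eta^2$ maps to zero in $\Ext^{2n}_{\Lambda^e}(\Lambda,S)$, and
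therefore comes from $\Ext^{2n}_{\Lambda^e}(\Lambda,\rrad)$. In other
words, $\eta^2$ is represented by a Hochschild cocycle with values in
$\rrad$. The $k$-th cup power of this cocycle has values in $\rrad^k$,
which is zero for large $k$.
\end{proof}

Finally we introduce the finiteness condition, and verify it for
monomial algebras.

\begin{defin}\label{def:finite}
The module $S$ has \emph{finite syzygy type} if there are finitely many
indecomposable non-projective modules $X_1,\dots,X_r$ such that, for
every $j\geq0$, the module $\Omega^jS$ is a direct sum of copies of the
$X_i$ and a projective module.
\end{defin}

\begin{lem}\label{lem:monomial}
If $\Lambda=K\mathcal{Q}/I$ is a finite dimensional monomial algebra,
then $S$ is separable and has finite syzygy type.
\end{lem}

\begin{proof}
The algebra $S$ is a product of copies of $K$, so it is separable. We
write paths from left to right. The paths not in $I$ form a finite basis
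$\B$ of $\Lambda$, and $\Omega S=\rrad=\bigoplus_a a\Lambda$, where $a$
runs over the arrows.

Let $p\in\B$ end at the vertex $e$. Left multiplication by $p$ is a
projective cover $e\Lambda\to p\Lambda$, and its kernel has basis
\[\B_p=\{q\in\B : q\text{ starts at }e\text{ and }pq\in I\}.\]
Let $q_1,\dots,q_s$ be the paths in $\B_p$ with no proper prefix in
$\B_p$. A path in $\B$ belongs to $\B_p$ if and only if it has some
$q_i$ as a prefix, and this $q_i$ is then unique. Thus
$\Omega(p\Lambda)=\bigoplus_i q_i\Lambda$. By induction, each
$\Omega^jS$ with $j\geq1$ is a direct sum of modules $p\Lambda$ with
$p\in\B$. These modules are finite in number, and they are
indecomposable because they have simple top.
\end{proof}

\section{The prime ideal of an indecomposable module}

In this section $\Lambda$ is any finite dimensional algebra. We attach a
prime ideal of $H$ to each indecomposable non-projective module, and
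show that the quotient is noetherian of Krull dimension at most one. We
begin with the key observation.

\begin{lem}\label{lem:key}
Let $\eta\in H^n$ and let $M$ be a module. If $\eta_M$ has a right
inverse, then $\eta_M$ is invertible.
\end{lem}

\begin{proof}
Let $s\colon M\to\Omega^nM$ satisfy $\eta_M\circ s=\id_M$. By Lemma
\ref{lem:action}(b) and (c),
\[s\circ\eta_M=\eta_{\Omega^nM}\circ\Omega^n(s)
=(-1)^n\,\Omega^n(\eta_M\circ s)=(-1)^n\id_{\Omega^nM}.\]
So $\eta_M$ has a left inverse as well.
\end{proof}

For the rest of the section let $X$ be indecomposable and not
projective. Its stable endomorphism algebra $\sEnd(X)$ is a nonzero
quotient of a finite dimensional local algebra, and is therefore local.
Put $D_X=\sEnd(X)/\rad\sEnd(X)$.

\begin{defin}
For $n\geq0$, let $\p_X^n$ be the set of all $\eta\in H^n$ such that
$\eta_X$ is not invertible.
\end{defin}

\begin{prop}\label{prop:prime}
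With the above notation, the following statements hold.
\begin{enumerate}
\item Each $\p_X^n$ is a subspace of $H^n$ of codimension at most
$\dim_KD_X$.
\item The sum $\p_X=\bigoplus_n\p_X^n$ is an ideal containing $\N$, and
$H/\p_X$ is a commutative graded domain.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $\theta_X$ is invertible for some
$\theta\in H^n$. Since $\sEnd(X)$ is local, $\p_X^n$ is the kernel of
the linear map $H^n\to D_X$ which sends $\eta$ to the class of
$\eta_X\circ\theta_X^{-1}$.

(2) Let $\eta\in H^n$ and $\theta\in H^m$, so that
$(\eta\theta)_X=\eta_X\circ\Omega^n(\theta_X)$. If $\eta_X$ and
$\theta_X$ are invertible, then so is $(\eta\theta)_X$. Conversely,
suppose that $(\eta\theta)_X$ is invertible. Then $\eta_X$ has a right
inverse, and is invertible by Lemma \ref{lem:key}. The same applies to
$\theta_X$, because $\theta\eta=\pm\eta\theta$.

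Thus $\eta\theta\in\p_X$ if and only if $\eta\in\p_X$ or
$\theta\in\p_X$. Also $1\notin\p_X$. Hence $\p_X$ is a proper graded
ideal, and the product of two nonzero homogeneous elements of $H/\p_X$
is nonzero. Looking at components of highest degree, we see that
$H/\p_X$ is a domain. In particular $\N\subseteq\p_X$, so $H/\p_X$ is
commutative.
\end{proof}

\begin{cor}\label{cor:noetherian}
The ring $H/\p_X$ is noetherian of Krull dimension at most one.
\end{cor}

\begin{proof}
Put $A=H/\p_X$. If $A=A^0$, then $A$ is finite dimensional. Otherwise
choose $0\neq x\in A^m$ with $m\geq1$. Multiplication by $x$ is
injective, so for each $n$ the sequence
\[\dim_KA^n,\quad\dim_KA^{n+m},\quad\dim_KA^{n+2m},\quad\dots\]
is non-decreasing. It is bounded by $\dim_KD_X$, and so is eventually
constant. Therefore $A^{n+m}=xA^n$ for all large $n$. Hence $A$ is a
finitely generated module over the polynomial ring $K[x]$, which proves
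the claim.
\end{proof}

\section{Non-nilpotent elements of Hochschild cohomology}

We now show that, under our finiteness condition, every non-nilpotent
class of positive degree acts invertibly on some indecomposable summand
of a syzygy of $S$.

\begin{prop}\label{prop:detect}
Suppose that $S$ is separable and has finite syzygy type, and let
$X_1,\dots,X_r$ be as in Definition \ref{def:finite}. If $\eta\in H^n$
with $n\geq1$ lies in $\p_{X_i}$ for every $i$, then $\eta$ is
nilpotent.
\end{prop}

\begin{proof}
The $X_i$ have local endomorphism algebras in $\smod\Lambda$. So every
non-invertible morphism $X_i\to X_j$ lies in the radical of the finite
dimensional algebra $\sEnd(X_1\oplus\dots\oplus X_r)$. This radical is
nilpotent. Hence there is some $k\geq1$ such that any composite of $k$
non-invertible morphisms between the $X_i$ is zero.

Fix a decomposition in $\smod\Lambda$ of each $\Omega^jS$ as a direct
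sum of copies of the $X_i$. For $M=\Omega^jS$, the morphism
$\eta_M\colon\Omega^nM\to M$ is then a matrix. Its entries have the form
$\pi\circ\eta_M\circ\iota$, where $\iota\colon X_l\to\Omega^nM$ is an
inclusion and $\pi\colon M\to X_i$ is a projection. By Lemma
\ref{lem:action}(b),
\[\pi\circ\eta_M\circ\iota=\eta_{X_i}\circ\Omega^n(\pi)\circ\iota .\]
If this entry were invertible, then $\eta_{X_i}$ would have a right
inverse. By Lemma \ref{lem:key} it would be invertible, contrary to
$\eta\in\p_{X_i}$. So no entry of $\eta_M$ is invertible.

Lemma \ref{lem:action}(a) and (c) give
\[(\eta^k)_S=\pm\,\eta_S\circ\eta_{\Omega^nS}\circ\dots\circ
\eta_{\Omega^{(k-1)n}S}.\]
Each entry of this matrix product is a sum of composites of $k$
non-invertible morphisms between the $X_i$. Thus $(\eta^k)_S=0$, and
$\eta$ is nilpotent by Lemma \ref{lem:nil}.
\end{proof}

\section{Finite generation}

It remains to pass from the quotients $H/\p_X$ to $H/\N$. We do this
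under the hypotheses of the previous section, and then specialize to
monomial algebras.

\begin{thm}\label{thm:general}
Let $\Lambda$ be a finite dimensional $K$-algebra such that
$\Lambda/\rrad$ is separable and has finite syzygy type. Then
$\HH^*(\Lambda)/\N$ is commutative, is finitely generated as a
$K$-algebra, and has Krull dimension at most one.
\end{thm}

\begin{proof}
We saw in section 1 that $R=H/\N$ is commutative. Let $X_1,\dots,X_r$ be
as in Definition \ref{def:finite}. Put $\p_i=\p_{X_i}$ for
$1\leq i\leq r$, and $\p_0=\rad H^0\oplus H^{\geq1}$, where $H^0$ is the
centre of $\Lambda$. All these graded ideals contain $\N$. A homogeneous
element of their intersection is nilpotent: in degree zero because it
lies in $\rad H^0$, and in positive degree by Proposition
\ref{prop:detect}. Hence
\begin{equation}\label{eq:intersection}
\N=\p_0\cap\p_1\cap\dots\cap\p_r .
\end{equation}

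Each $H/\p_i$ is a noetherian ring of Krull dimension at most one. For
$i=0$ it is finite dimensional, and for $i\geq1$ this is Corollary
\ref{cor:noetherian}. Being a quotient of $R$, each $H/\p_i$ is then a
noetherian $R$-module. By \eqref{eq:intersection}, $R$ embeds as an
$R$-module in $\bigoplus_{i=0}^rH/\p_i$, so $R$ is a noetherian ring.
The ideal $R^{\geq1}$ therefore has a finite set of homogeneous
generators. By induction on the degree, these elements and a basis of
$R^0$ generate $R$ as a $K$-algebra.

Finally, \eqref{eq:intersection} shows that each prime ideal of $R$
contains some $\p_i/\N$. So every chain of prime ideals of $R$ comes
from one of the rings $H/\p_i$, and has length at most one.
\end{proof}

The theorem of \cite{GSS2} now follows, over any field and with no
assumption of indecomposability.

\begin{thm}\label{thm:main}
For every finite dimensional monomial algebra $\Lambda=K\mathcal{Q}/I$,
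the $K$-algebra $\HH^*(\Lambda)/\N$ is commutative, finitely generated
and of Krull dimension at most one.
\end{thm}

\begin{proof}
By Lemma \ref{lem:monomial}, Theorem \ref{thm:general} applies to
$\Lambda$.
\end{proof}

If $\Lambda$ has only finitely many indecomposable modules up to
isomorphism, then $S$ certainly has finite syzygy type. This gives the
following consequence, which to our knowledge is new without the
assumption of selfinjectivity made in \cite{GSS1}.

\begin{cor}
If $\Lambda$ is of finite representation type over a perfect field $K$,
then $\HH^*(\Lambda)/\N$ is a finitely generated commutative $K$-algebra
of Krull dimension at most one.
\end{cor}

\begin{remark}
For a monomial algebra each $X_i$ has one-dimensional top, so
$D_{X_i}=K$. Proposition \ref{prop:prime} and \eqref{eq:intersection}
then give $\dim_K(H/\N)^n\leq r$ for all $n\geq1$. Our argument does not
construct non-nilpotent classes. For their construction, and for the
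comparison with the graded centre of $\Ext^*_\Lambda(S,S)$, we refer to
\cite{GSS2}; the Gorenstein case is studied further in \cite{DGT}.
\end{remark}

We close with two examples. The first runs the argument on an algebra
from \cite{GSS2}, and the second shows that both hypotheses of Theorem
\ref{thm:general} are needed.

\begin{example}
As in \cite[Example 4.1]{GSS2}, let $\mathcal{Q}$ be an oriented cycle
with arrows $a_1,\dots,a_7$, and let
\[I=\langle a_1a_2a_3a_4,\ a_2a_3a_4a_5,\ a_4a_5a_6,\ a_5a_6a_7,\
a_6a_7a_1a_2,\ a_7a_1a_2a_3\rangle .\]
Write $p\mapsto q$ when $\Omega(p\Lambda)=q\Lambda$. The proof of Lemma
\ref{lem:monomial} gives
\begin{gather*}
a_1\mapsto a_2a_3a_4\mapsto a_5\mapsto a_6a_7\mapsto a_1a_2\mapsto
a_3a_4\mapsto a_5a_6,\\
a_5a_6\mapsto a_7\mapsto a_1a_2a_3\mapsto a_4\mapsto a_5a_6,\\
a_2\mapsto a_3a_4a_5\mapsto a_6\mapsto a_7a_1a_2\mapsto a_3,
\end{gather*}
and $a_3\Lambda$ is projective. A non-nilpotent class of degree $n\geq1$
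gives a stable isomorphism $\Omega^nX_i\cong X_i$ for some $i$. So $X_i$
is one of the four modules in the middle line, and $4$ divides $n$. By
Lemma \ref{lem:action}(c) these four modules have the same prime ideal.
Hence, for $n\geq1$, the space $(H/\N)^n$ has dimension at most one, and
it vanishes unless $4$ divides $n$. This bound is attained, since $H/\N$
is shown in \cite[Section 7]{GSS2} to be a polynomial ring on one
generator of degree $4$.
\end{example}

\begin{example}
The counterexample in \cite{Xu,Sn} has $S=K\times K$, and $H/\N$ is not
finitely generated. So finite syzygy type cannot be omitted. As for
separability, let $p$ be a prime and regard the field
$\Lambda=\mathbb{F}_p(s,t)$ as an algebra over $K=\mathbb{F}_p(s^p,t^p)$.
Every $\Lambda$-module is projective, so $S$ has finite syzygy type.
However $\Lambda^e\cong\Lambda[x,y]/(x^p,y^p)$, so $H/\N$ is a
polynomial ring over $\Lambda$ in two variables and has Krull dimension
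two. Inseparable field extensions are used in a similar way in
\cite{BIKO}.
\end{example}

\end{document}
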